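\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}
\newtheorem*{Lem}{Lemma}

\numberwithin{equation}{section}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}

\usepackage{hyperref}

\begin{document}

\title[Effects Obeying the L\"uders Theorem]{The Effects that Obey the L\"uders Theorem for Unsharp Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Busch and Singh proved that an effect with a decreasing sequence of eigenvalues commutes with every discrete unsharp observable whose L\"uders measurement leaves it undisturbed. For general effects this is known to be false. We determine exactly for which effects it is true, by a trace condition on the spectral measure. For measurements with $N$ outcomes a different, metric property of the spectrum is decisive. It locates the critical value of $N$ in an interval of length one for every effect without isolated eigenvalues of finite multiplicity. Consequences for the derivation of local commutativity are discussed.
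\end{abstract}

\maketitle

\section{Introduction}

Let $E_i$, $i=1,\dots,N\le\infty$, be a complete family of effects on a complex separable Hilbert space $\Hs$, so that $E_i\ge0$ and $\sum_iE_i=I$. In the Heisenberg picture, the non-selective L\"uders measurement of this observable acts as
\begin{equation}\label{phi}
\Phi(T)=\sum_{i=1}^N A_iTA_i,\qquad A_i=E_i^{1/2}.
\end{equation}
It leaves the probability of an effect $B$ unchanged in all states precisely when
\begin{equation}\label{fix}
\Phi(B)=B.
\end{equation}
If the $E_i$ are projections, L\"uders' theorem \cite{lud} says that \eqref{fix} is equivalent to the commutativity of $B$ with all $E_i$. We shall say that $B$ has \emph{property} $(L_N)$ if this equivalence holds for every complete family of $N$ effects. Zero effects are allowed, so the property becomes stronger as $N$ grows.

Busch and Singh \cite{bs} showed that every effect has $(L_2)$, and that $B$ has $(L_\infty)$ if it is diagonalisable and its eigenvalues form a decreasing sequence. They expected the theorem to hold in general. This was disproved by Arias, Gheondea and Gudder \cite{agg} with $N=5$, and then by Liu and Wu \cite{lw1} with $N=3$. Both examples rest on the non-injectivity of a free group factor and do not identify $B$. Magajna \cite{mag} found an example in which the $E_i$ generate an injective algebra.

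Several further sufficient conditions are known. Equation \eqref{fix} implies commutativity if $B^2$ is also fixed \cite{bjkw,agg}, or if the $E_i$ commute with each other \cite{lw2,mag}; see also \cite{pru}. Pedersen \cite{ped} treated fixed points of finite trace in semifinite algebras. As far as we know, no necessary and sufficient condition on $B$ has been given.

Here we ask which effects have $(L_N)$. The answer will be complete for $N=\infty$, which is the setting of \cite[Proposition 1]{bs}. For finite $N$ we obtain nearly matching necessary and sufficient conditions. In contrast to the earlier counterexamples, ours start from a prescribed effect $B$ and construct the measurement.

\section{Scope of the Generalised L\"uders Theorem}

We prove two propositions, one for countably many and one for finitely many outcomes. The spectral measure of $B$ is denoted by $P(\cdot)$, its spectrum and essential spectrum by $\sigma(B)$ and $\ess(B)$, and $x_+=\max(x,0)$.

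Two observations serve both proofs. First, if $(L_N)$ fails for the restriction of $B$ to a reducing subspace, it fails for $B$, since the $E_i$ can be extended by scalars on the complement.

Second, suppose that \eqref{fix} holds but that $B$ is not in the commutant $\mathcal M$ of the $E_i$. The set of $t\in\mathbb R$ with $(B-t)_+\in\mathcal M$ is closed, and it contains $1$ but not $0$. With $t$ it contains every $t'>t$, because $(B-t')_+$ is a function of $(B-t)_+$. The same reasoning applies to $I-B$. Hence there are numbers $a,b$ with
\begin{equation}\label{ab}
(B-t)_+\in\mathcal M\iff t\ge b,\qquad (t-B)_+\in\mathcal M\iff t\le a.
\end{equation}
Moreover $a<b$, for otherwise $B-b=(B-b)_+-(b-B)_+$ would lie in $\mathcal M$.

\begin{Prop}\label{P1}
An effect $B$ fails to have $(L_\infty)$ if and only if there are real numbers $a<b$ such that, for every $\varepsilon>0$,
\begin{equation}\label{heavy}
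\tr\bigl[(B-a)P((a,a+\varepsilon))\bigr]=\infty,\qquad
\tr\bigl[(b-B)P((b-\varepsilon,b))\bigr]=\infty .
\end{equation}
\end{Prop}

\begin{proof}
Assume that \eqref{fix} holds with $B\notin\mathcal M$, and take $a,b$ from \eqref{ab}. Suppose that the second trace in \eqref{heavy} is finite for some $\varepsilon$. The operator
\[
G=(b-B)_+=b-B+(B-b)_+
\]
is fixed by $\Phi$. Let $t\in(b-\varepsilon,b)$, and put $Q=P([t,\infty))$ and $W_i=(I-Q)A_iQ$. Then $GQ$ is of trace class. We compute its trace in two ways, using $\Phi(G)=G$ and, as in \cite{ped}, the invariance of the trace under $\Phi$:
\begin{align*}
\tr[GQ]&=\tr[Q\Phi(G)Q]=\tr[Q\Phi(GQ)Q]+\sum_i\tr[W_i^*GW_i],\\
\tr[GQ]&=\tr[\Phi(GQ)]=\tr[Q\Phi(GQ)Q]+\sum_i\tr[W_iGW_i^*].
\end{align*}
The two sums are therefore finite and equal. Let $\tau=b-t>0$. Then $G-\tau\le0$ on the range of $Q$, while $G-\tau$ is positive and injective on the range of $I-Q$. It follows that $\sum_i\tr[W_i^*W_i]<\infty$ and
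\[
0\le\sum_i\tr[W_i^*(G-\tau)W_i]=\sum_i\tr[W_i(G-\tau)W_i^*]\le0 .
\]
Thus all $W_i$ vanish, which means $Q\in\mathcal M$. But then
\[
(B-b+\varepsilon)_+=(B-b)_++\int_{b-\varepsilon}^bP([t,\infty))\,dt\in\mathcal M,
\]
contrary to \eqref{ab}. The first trace in \eqref{heavy} is treated by passing to $I-B$.

For the converse we adapt the flow method from the theory of reversible Markov chains (compare \cite{lyons}). Let $S$ be a disjoint union of finite sets $S_k$, $k\in\mathbb Z$, with weights $\mu_x>0$ that add up to $1$ on each $S_k$. Call $\{x,y\}$ an edge if $x\in S_k$ and $y\in S_{k+1}$ for some $k$. Let $e_x$ be the standard basis of $\ell^2(S)$ and $\Pi_x$ the projection onto $e_x$. Suppose that on a nonzero reducing subspace $\ell^2(S)\otimes\mathcal K$ we have $B=\sum_x\Pi_x\otimes h_x$, where the $h_x$ commute and $h_y-h_x$ is positive and invertible for $x\in S_k$, $y\in S_{k+1}$. For such $x,y$ put
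\[
p_{xy}=p_{yx}=\tfrac14\mu_x\mu_y(h_y-h_x)^{-1},
\]
and put $p_{xy}=0$ if $\{x,y\}$ is not an edge. Suppose finally that
\begin{equation}\label{row}
\sum_yp_{xy}\le I\qquad\text{for all }x\in S.
\end{equation}

Let $\Pi^\pm_{xy}$ project onto $e_x\pm e_y$. The effects $\Pi^\pm_{xy}\otimes p_{xy}$, two for each edge, form a complete family together with $\sum_x\Pi_x\otimes(I-\sum_yp_{xy})$. Those attached to edges do not commute with $B$. Each edge contributes $(\Pi_x+\Pi_y)\otimes\frac12p_{xy}(h_x+h_y)$ to $\Phi(B)$, so that
\[
\Phi(B)-B=\tfrac12\sum_x\Pi_x\otimes\sum_yp_{xy}(h_y-h_x).
\]
For $x\in S_k$, the terms with $y\in S_{k\pm1}$ add up to $\pm\mu_x/4$. Hence $\Phi(B)=B$, and $(L_\infty)$ fails. It remains to find such data when \eqref{heavy} holds.

Suppose first that $B$ has an orthonormal basis of eigenvectors $e_x$, with eigenvalues $h_x$, and take $\mathcal K=\mathbb C$. Consider only those $x$ for which $g_x=\min(h_x-a,\,b-h_x)$ lies in $(0,(b-a)/3)$. By \eqref{heavy} we can successively choose finite sets $S_1,S_2,\dots$ with eigenvalues near $b$, and $S_0,S_{-1},\dots$ with eigenvalues near $a$, subject to two requirements. Each set satisfies $\sum_{x\in S_k}g_x\ge1$; and in each of the two lists, the maximum of $g$ on a set is at most half its minimum on the preceding set. For $x\in S_k$ put $\mu_x=g_x/\sum_{y\in S_k}g_y\le g_x$. On every edge $|h_y-h_x|\ge\frac12\max(g_x,g_y)$. Hence $p_{xy}\le\mu_y/2$, which gives \eqref{row}.

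Otherwise some unit vector has a spectral distribution without atoms. On the cyclic subspace of this vector, $B$ is unitarily equivalent to multiplication on $L^2(0,1)$ by the quantile function $h$ of the distribution, which is strictly increasing. Choose nondegenerate compact intervals $J_k\subset(0,1)$, $k\in\mathbb Z$, with $\max J_k<\min J_{k+1}$, and put $\gamma_k=h(\min J_{k+1})-h(\max J_k)>0$. Divide $J_k$ into $m_k\ge\gamma_k^{-1}+\gamma_{k-1}^{-1}$ subintervals. Let $S_k$ be the set of these, with $\mu_x=1/m_k$. Rescaling each subinterval to $(0,1)$ gives the required form of $B$, with multiplication operators $h_x$ on $\mathcal K=L^2(0,1)$. For $x\in S_k$ we have $\sum_yp_{xy}\le(\gamma_k^{-1}+\gamma_{k-1}^{-1})/m_k$, so \eqref{row} holds again.
\end{proof}

For finite $N$ the spacing of the spectrum matters. Given $D>1$, call $(s_k)_{k\in\mathbb Z}$ a \emph{$D$-chain} if there is $c>0$ such that
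\begin{equation}\label{chain}
s_{k+1}-s_k\ge c\,D^{-|k|}\qquad\text{for all }k\in\mathbb Z.
\end{equation}
For a compact set $K\subset[0,1]$ define, with $\inf\emptyset=\infty$,
\[
d(K)=\inf\{D>1:\ K\text{ contains a $D$-chain}\}.
\]

\begin{Prop}\label{P2}
Let $B$ be an effect and let $N$ be finite.
\begin{enumerate}
\item[(i)] If $N<d(\sigma(B))-1$, then $B$ has $(L_N)$.
\item[(ii)] If $N\ge3$ and $N>d(\ess(B))$, then $B$ does not have $(L_N)$. The effects $E_i$ of a counterexample can be taken arbitrarily close in norm to $I/N$.
\end{enumerate}
In particular, an effect with $\sigma(B)=\ess(B)$ has $(L_N)$ for every finite $N$ if and only if $d(\sigma(B))=\infty$.
\end{Prop}

\begin{proof}
(i) Assume that \eqref{fix} holds with $B\notin\mathcal M$. Take $a<b$ from \eqref{ab} and fix $D>N+1$. We claim that for each $t_0<b$ the set $\sigma(B)\cap[t_0,\infty)$ contains an infinite sequence $u_0,u_1,\dots$ with $u_{k+1}-u_k\ge cD^{-k}$ for some $c>0$. Applied to $I-B$, the claim gives a corresponding decreasing sequence below any number greater than $a$. As $a<b$, two such sequences can be joined to a $D$-chain. Thus $d(\sigma(B))\le N+1$, which proves (i).

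Suppose the claim fails for some $t_0<b$. Take $t\ge t_0$ with $Q=P([t,\infty))\neq0$. Let $c>0$ be arbitrary, put $\delta_k=cD^{-k}$, and define
\[
u_0=\min\bigl(\sigma(B)\cap[t,\infty)\bigr),\qquad
u_{k+1}=\min\bigl(\sigma(B)\cap[u_k+\delta_k,\infty)\bigr).
\]
By assumption this recursion stops after finitely many steps. So $Q$ is the finite sum of the projections $Q_k=P([u_k,u_k+\delta_k))$. Put
\[
f_k=\|Q_k\Phi((u_k-B)_+)Q_k\|.
\]
Equation \eqref{fix} gives $\Phi((u_k-B)_+)=\Phi((B-u_k)_+)-(B-u_k)$. Since $(B-u_k)Q_k\ge0$, we obtain $f_k\le\|Q_k\Phi((B-u_k)_+)Q_k\|$. For $l>k$ let $\gamma_{kl}=u_l-u_k-\delta_k\ge0$. By the spectral theorem,
\[
(B-u_k)_+\le2\delta_kI+\sum_{l>k}\gamma_{kl}Q_l,\qquad \gamma_{kl}Q_k\le(u_l-B)_+ .
\]
The second inequality and the self-adjointness of $A_i$ imply
\[
\gamma_{kl}\|Q_kA_iQ_lA_iQ_k\|=\gamma_{kl}\|Q_lA_iQ_kA_iQ_l\|\le f_l .
\]
The first inequality now yields $f_k\le2\delta_k+N\sum_{l>k}f_l$, that is,
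\[
\sum_{l\ge k}f_l\le2\delta_k+(N+1)\sum_{l>k}f_l .
\]
Let $T=\Phi((t-B)_+)$. Then $0\le T\le\Phi((u_k-B)_+)$ for all $k$, and iteration of the last estimate gives
\[
\|QTQ\|=\|T^{1/2}QT^{1/2}\|\le\sum_k\|Q_kTQ_k\|\le\sum_kf_k\le2c\sum_{k=0}^\infty\Bigl(\frac{N+1}{D}\Bigr)^k.
\]
Letting $c\to0$ we find $QTQ=0$. Hence $(t-B)_+^{1/2}A_iQ=0$, and so $(I-Q)A_iQ=0$ for all $i$. Thus $P([t,\infty))\in\mathcal M$ for every $t\ge t_0$. Integration over $t$ gives $(B-t_0)_+\in\mathcal M$, contrary to \eqref{ab}.

(ii) The set $\ess(B)$ contains a $D_0$-chain with $D_0<N$. Surround its points by disjoint open intervals. The spectral subspaces of these intervals are infinite-dimensional, however short the intervals are. If they are short enough, the Lemma in the Appendix supplies the required effects on the sum of these subspaces. On the complement put $E_i=I/N$.
\end{proof}

\section{Discussion}

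Proposition \ref{P1} contains the first proposition of Busch and Singh. If the eigenvalues form a decreasing sequence, then for every $b$ the projection $P((b-\varepsilon,b))$ vanishes for small $\varepsilon$. More generally, all effects with spectrum in a compact set $K\subset[0,1]$ have $(L_\infty)$ if and only if $K$ contains no strictly increasing sequence indexed by $\mathbb Z$. Indeed, \eqref{heavy} produces such a sequence, and the points of such a sequence, taken as eigenvalues of infinite multiplicity, produce \eqref{heavy}.

Beyond this order condition the answer depends on the size and multiplicity of the eigenvalues. The diagonal effect with simple eigenvalues $\frac12k^{-\alpha}$ and $1-\frac12k^{-\alpha}$, where $k\ge2$ and $\alpha>0$, has $(L_\infty)$ exactly when $\alpha>1$. An effect with uncountable spectrum never has $(L_\infty)$, since its essential spectrum then accumulates from both sides at two different points.

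Three examples illustrate Proposition \ref{P2}. If $\sigma(B)$ has positive Lebesgue measure, so has $\ess(B)$. One can then choose $s_k\in\ess(B)$ such that $\ess(B)\cap[s_k,s_{k+1}]$ has measure $c/(1+k^2)$, whence $d(\ess(B))=1$. Every such effect is therefore left undisturbed by some arbitrarily weak three-outcome L\"uders measurement with which it does not commute.

Next let $K$ consist of $0$, $1$ and the points $\frac12D^{-k}$, $1-\frac12D^{-k}$, $k\ge0$, where $D>1$. These points form a $D$-chain, and every strictly increasing sequence in $K$ satisfies $1-s_k=O(D^{-k})$ as $k\to\infty$. So $d(K)=D$. Taking $D=N+\frac32$ and infinite multiplicities gives an effect that has $(L_N)$ but not $(L_{N+2})$. Thus infinitely many of the properties $(L_N)$ are distinct, and no fixed finite number of outcomes suffices to test them all.

Finally let $K$ be the Cantor set of sums $\sum_{j\ge1}\omega_j2^{-3^j}$ with $\omega_j\in\{0,1\}$. It is covered by $2^j$ intervals of length $2^{1-3^{j+1}}$. For a $D$-chain in $K$, two consecutive points among $s_0,\dots,s_{2^j}$ would lie in one interval. This gives $cD^{-2^j}\le2^{1-3^{j+1}}$, which is false for large $j$. Hence $d(K)=\infty$. There are thus effects with purely continuous spectrum that obey the L\"uders theorem for all measurements with finitely many outcomes, but not for all discrete measurements.

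Two questions remain open for finite $N$. When $\sigma(B)=\ess(B)$ and $d=d(\sigma(B))$, we have not decided the values $N\ge3$ with $d-1\le N\le d$. There is at most one such value unless $d$ is an integer. We have also not determined the influence of isolated eigenvalues of finite multiplicity when $d(\sigma(B))<d(\ess(B))$.

In relativistic theories, \eqref{fix} expresses the absence of signalling from a L\"uders measurement to a spacelike separated detector described by $B$. It is used to derive local commutativity, in particular for localisation observables \cite{bs,busch,mor}. If \eqref{fix} is postulated for a whole local von Neumann algebra, it applies to projections and commutativity follows. If it is postulated for a single detection effect and nothing is assumed about the discrete measurement, Proposition \ref{P1} says exactly when the inference is valid. For a detection effect whose spectrum contains an interval, the inference needs further assumptions already for three outcomes.

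\appendix
\section{A Dilation Lemma}

\begin{Lem}
Let $3\le N<\infty$, $1<D_0<N$ and $\varepsilon>0$. Let $(s_k)$ be a $D_0$-chain in $[0,1]$, listed as
\[
(t_0,t_1,t_2,t_3,t_4,\dots)=(s_0,s_{-1},s_1,s_{-2},s_2,\dots).
\]
There are numbers $\delta_l>0$ with the following property. Let $\Hs=\bigoplus_{l\ge0}\Hs_l$, with projections $P_l$, where $\Hs_0\ne0$ and
\[
\dim\Hs_l=(N-1)\sum_{m<l}\dim\Hs_m\qquad(l\ge1),
\]
infinite dimensions being allowed. Let $B$ be an effect commuting with all $P_l$ such that $\|(B-t_l)P_l\|\le\delta_l$. Then there is a complete family of $N$ effects with $\|E_i-I/N\|<\varepsilon$ and $\Phi(B)=B$, not all of which commute with $B$.
\end{Lem}

\begin{proof}
Put $n=N-1\ge2$. For a small parameter $z>0$ we shall construct self-adjoint operators $X_0=I+O(z^2)$ and $X_1,\dots,X_n=O(z)$ with
\begin{equation}\label{goal}
\sum_{j=0}^nX_j^2=I,\qquad\sum_{j=0}^nX_jBX_j=B,\qquad[X_1,B]\ne0 .
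\end{equation}
This suffices. Take a real orthogonal $N\times N$ matrix $(o_{ij})$ with $o_{i0}=N^{-1/2}$ for all $i$, and put $A_i=\sum_jo_{ij}X_j$. Then $A_i=N^{-1/2}I+O(z)$ is positive, $\sum_iA_iTA_i=\sum_jX_jTX_j$ for all $T$, and $X_1$ is a linear combination of the $A_i$. So the effects $E_i=A_i^2$ are as required.

The $X_j$ are built as block matrices, one row and column at a time. Each diagonal block leaves a deficit in the two equations of \eqref{goal}, and the later columns make it up. Sums over $j$ run from $0$ to $n$ unless stated otherwise.

\smallskip
\emph{Step 1: constants.} Fix $D\in(D_0,N)$ and $\beta\in(\frac1n,\frac1{D-1})$. Put
\[
q=D^{-1/2},\qquad\gamma=(D_0/D)^{1/2}<1,\qquad\eta=q\bigl(1-(D-1)\beta\bigr)>0 .
\]
Since $n\ge2$, we have $2\sqrt n<n+1$. We can therefore fix $\Lambda$ so large that
\begin{equation}\label{theta}
2\sqrt n\Bigl(\frac1{n+1}+\theta\Bigr)<1,\qquad\text{where }\ \theta=\frac{nq}{2\eta(1-q)\Lambda}.
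\end{equation}
All $O$-terms refer to the operator norm. Their constants depend only on the chain and on the numbers just fixed, and never on the stage of the construction. The parameter $z$ is chosen last. Set
\[
\kappa_l=z^4q^l,\qquad\delta_l=z^2\kappa_l .
\]
For $l>m$ the sign of $t_l-t_m$ is $(-1)^l$. By \eqref{chain}, $|t_p-t_k|\ge cD_0^{-(k+3)/2}$ for $p\ne k$, and so
\begin{equation}\label{sep}
\frac{\kappa_m}{|t_p-t_k|}=O(z^4\gamma^m)\qquad(k\le m,\ p\ne k).
\end{equation}
For $r\ge1$ define $w_r(x)=1$ if $r$ is even, and $w_r(x)=q(1-(D-1)x)$ if $r$ is odd. Then $\eta\le w_r\le1$ on $[0,\beta]$. Since $q^2/(1-q^2)=1/(D-1)$,
\begin{equation}\label{w}
\sum_{r\ge1}(-q)^rw_r(x)=x .
\end{equation}

\smallskip
\emph{Step 2: conditions on the blocks.} Write $\Hs_{<l}=\bigoplus_{m<l}\Hs_m$, and let $G_l=\sum_{m<l}|t_l-t_m|P_m$, an invertible operator on $\Hs_{<l}$. Operators between subspaces are extended by zero where necessary. At stage $l$ we choose operators $Y_{j,l}:\Hs_l\to\Hs_{<l}$ and self-adjoint operators $C_{j,l}$ on $\Hs_l$, for $0\le j\le n$. From these we define
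\begin{align*}
X_{j,l}&=\sum_{m\le l}(C_{j,m}+Y_{j,m}+Y_{j,m}^*),&
\Phi_l(T)&=\sum_jX_{j,l}TX_{j,l},\\
F_l&=\frac{(-1)^l}{\kappa_l}\sum_jY_{j,l}^*(t_l-B)Y_{j,l},&
K_{p,l}&=\frac{\kappa_p\,w_{p-l}(F_l)}{|t_p-t_l|}\quad(p>l),\\
B_l&=(B-t_l)P_l,&
\Theta_l&=\frac{\Phi_l(B_l)-B_l}{t_{l+2}-t_{l+1}}.
\end{align*}
Here $F_l$ and $K_{p,l}$ act on $\Hs_l$, and all objects with a negative stage index are zero. We require the equations
\begin{gather}
\sum_jY_{j,l}Y_{j,l}^*=\sum_{m<l}K_{l,m}+\Theta_{l-1}-\Theta_{l-2},\label{cA}\\
\sum_jX_{j,l-1}(B-t_l)Y_{j,l}=0,\label{cB}\\
\sum_j(X_{j,l-1}Y_{j,l}+Y_{j,l}C_{j,l})=0,\label{cC}\\
C_{0,l}=\Bigl(P_l-\sum_jY_{j,l}^*Y_{j,l}-\sum_{p>l}K_{p,l}-\sum_{j\ge1}C_{j,l}^2\Bigr)^{1/2},\label{cD}
\end{gather}
and the bounds
\begin{gather}
\|G_l^{1/2}Y_{j,l}\|^2\le\kappa_l\quad(j\ge0),\qquad0\le F_l\le\beta,\label{cE}\\
\|e^{\zeta F_l}C_{j,l}e^{-\zeta F_l}\|\le z\qquad(j\ge1,\ \zeta\in\mathbb C,\ |\zeta|\le\Lambda).\label{cF}
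\end{gather}
By \eqref{sep}, the bounds \eqref{cE} give
\begin{equation}\label{small}
\|Y_{j,l}\|^2+\sum_{p>l}\|K_{p,l}\|=O(z^4\gamma^l).
\end{equation}
Together with \eqref{cF}, this shows that the root in \eqref{cD} exists and that $C_{0,l}=P_l+O(z^2)$. Hence, as long as the conditions hold, the $X_{j,l}$ are uniformly bounded. As $|t_{l+2}-t_{l+1}|\ge s_1-s_{-1}$, it also follows that $\Theta_l=O(z^2\kappa_l)$.

At stage $0$ take $Y_{j,0}=0$ for all $j$ and $C_{j,0}=0$ for $j\ge1$, and define $C_{0,0}$ by \eqref{cD}. Now let $l\ge1$ and suppose that the earlier stages are complete. In Steps 3 and 4 we drop the index $l$ from $G_l$, $Y_{j,l}$ and $C_{j,l}$.

\smallskip
\emph{Step 3: the off-diagonal blocks.} On $\Hs_{<l}$ define
\begin{align*}
Z_j&=\sum_{m<l}C_{j,m},& R_j&=G^{1/2}X_{j,l-1}G^{-1/2},\\
L&=\bigoplus_{m<l}w_{l-m}(F_m),& J&=(-1)^lG^{-1}(t_l-B).
\end{align*}
Then $\eta\le L\le1$. The operator $J$ is self-adjoint, and $J=I+O(z^2)$ by \eqref{sep}. For $1\le m<l$, \eqref{cE} and the triangle inequality give
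\begin{align*}
\|G^{\pm1/2}Y_{j,m}G^{\mp1/2}\|^2
&\le\max_{k<m}\frac{\kappa_m}{|t_m-t_k|}\Bigl(\frac{|t_l-t_k|}{|t_l-t_m|}\Bigr)^{\pm1}\\
&\le\max_{k<m}\Bigl(\frac{\kappa_m}{|t_m-t_k|}+\frac{\kappa_m}{|t_l-t_m|}+\frac{\kappa_m}{|t_l-t_k|}\Bigr).
\end{align*}
This is $O(z^4\gamma^m)$ by \eqref{sep}. Since $Z_j$ commutes with $G$, summation over $m$ yields $R_j=Z_j+O(z^2)$. In particular $R_0=I+O(z^2)$, and
\[
S_j:=(R_0^*J)^{-1}R_j^*J=Z_j+O(z^2)=O(z)\qquad(j\ge1).
\]
With the substitution $Y_j=\kappa_l^{1/2}G^{-1/2}U_j$, equations \eqref{cA} and \eqref{cB} become
\begin{equation}\label{U}
\sum_jU_jU_j^*=L',\qquad U_0=-\sum_{j\ge1}S_jU_j,
\end{equation}
where
\[
L'=L+\kappa_l^{-1}G^{1/2}(\Theta_{l-1}-\Theta_{l-2})G^{1/2}=L+O(z^2).
\]
By a Neumann series, the equation $nM+\sum_{j\ge1}S_jMS_j^*=L'$ has a self-adjoint solution $M=L/n+O(z^2)$. It is positive and invertible, and $M^{\pm1/2}=(L/n)^{\pm1/2}+O(z^2)$.

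The hypothesis on the dimensions provides isometries $V_1,\dots,V_n$ from $\Hs_{<l}$ into $\Hs_l$ with orthogonal ranges that span $\Hs_l$. Put $U_j=M^{1/2}V_j^*$ for $j\ge1$, and define $U_0$ by the second equation in \eqref{U}. The first equation then holds by the choice of $M$. Moreover $U_0=O(z)$ and
\begin{equation}\label{F}
0\le F_l=\sum_jU_j^*JU_j=\widehat F+O(z^2),\qquad\widehat F=\frac1n\sum_{j\ge1}V_jLV_j^* .
\end{equation}
Since $1/n<\min(\beta,1)$, the bounds \eqref{cE} hold for small $z$.

\smallskip
\emph{Step 4: the diagonal blocks.} Equation \eqref{cC} is equivalent to $\sum_j(R_jU_j+U_jC_j)=0$, and hence to
\begin{equation}\label{Gam}
\sum_{j\ge1}V_j^*C_jV_i=\Gamma_i:=-M^{-1/2}\Bigl(U_0C_0+\sum_jR_jU_j\Bigr)V_i\qquad(1\le i\le n).
\end{equation}
Let $\mathcal C$ be the set of tuples $C=(C_1,\dots,C_n)$ of self-adjoint operators satisfying \eqref{cF}. It is nonempty and norm closed. For $C\in\mathcal C$ define $C_0$ by \eqref{cD} and $\Gamma_i$ by the right-hand side of \eqref{Gam}. Then put
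\[
T_i=\frac{n\Gamma_i-\Gamma_i^*}{n^2-1},\qquad
C_j'=\sum_{i=1}^n\bigl(V_jT_iV_i^*+V_iT_i^*V_j^*\bigr).
\]
The $C_j'$ are self-adjoint, and $\sum_{j\ge1}V_j^*C_j'V_i=nT_i+T_i^*=\Gamma_i$. So a fixed point of the map $C\mapsto C'$ solves \eqref{Gam}. This map has Lipschitz constant $O(z^2)$, because $C\mapsto C_0$ has Lipschitz constant $O(z)$ and $U_0=O(z)$. By the contraction principle it remains to show that $C'\in\mathcal C$.

We have $C_0=P_l+O(z^2)$ and $\sum_jR_jU_j=\sum_{j\ge1}(R_j-R_0S_j)U_j=O(z^2)$. Therefore
\begin{equation}\label{Gam2}
\Gamma_i=M^{-1/2}S_iM^{1/2}+O(z^2)=L^{-1/2}Z_iL^{1/2}+O(z^2).
\end{equation}
For an operator $T$ on $\Hs_{<l}$ write $T(\zeta)=e^{\zeta L/n}Te^{-\zeta L/n}$. On $\Hs_m$ the operator $L/n$ is an affine function of $F_m$ whose slope has modulus at most $q(D-1)/n<q$. So \eqref{cF} at the earlier stages gives $\|Z_i(\zeta)\|\le z$ on the larger disc $|\zeta|\le\Lambda/q$. By Cauchy's estimate, for $|\zeta|\le\Lambda$,
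\[
\|[L,Z_i(\zeta)]\|=n\Bigl\|\frac{d}{d\zeta}Z_i(\zeta)\Bigr\|\le\frac{nqz}{(1-q)\Lambda}=2\eta\theta z .
\]
For any bounded $T$ one has $[L^{1/2},T]=\int_0^\infty e^{-sL^{1/2}}[L,T]e^{-sL^{1/2}}ds$, whence
\[
\|L^{\mp1/2}TL^{\pm1/2}-T\|\le\eta^{-1/2}\|[L^{1/2},T]\|\le\frac{\|[L,T]\|}{2\eta}.
\]
By \eqref{Gam2}, both $\Gamma_i(\zeta)$ and $(\Gamma_i^*)(\zeta)$ thus lie within $\theta z+O(z^2)$ of $Z_i(\zeta)$ for $|\zeta|\le\Lambda$. Consequently $T_i(\zeta)$ and $(T_i^*)(\zeta)$ have norm at most $(\frac1{n+1}+\theta)z+O(z^2)$. Now $e^{\zeta\widehat F}V_i=V_ie^{\zeta L/n}$, so $e^{\zeta\widehat F}C_j'e^{-\zeta\widehat F}$ is the sum of one row and one column, each with $n$ entries of this size. In view of \eqref{F},
\[
\|e^{\zeta F_l}C_j'e^{-\zeta F_l}\|\le2\sqrt n\Bigl(\frac1{n+1}+\theta\Bigr)z+O(z^2)\qquad(|\zeta|\le\Lambda).
\]
By \eqref{theta} this is at most $z$ for small $z$. Thus $C'\in\mathcal C$, and stage $l$ is complete. None of the smallness requirements on $z$ depended on $l$.

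\smallskip
\emph{Step 5: the limit.} By \eqref{cF} and \eqref{small}, the $X_{j,l}$ converge strongly to self-adjoint operators $X_0=I+O(z^2)$ and $X_j=O(z)$, $j\ge1$. Block multiplication with \eqref{cA}, \eqref{cC} and \eqref{cD} gives
\begin{equation}\label{tel1}
\Phi_l(I)-\Phi_{l-1}(I)=P_l+\sum_{m<l}K_{l,m}-\sum_{p>l}K_{p,l}+\Theta_{l-1}-\Theta_{l-2}.
\end{equation}
Likewise \eqref{cB} gives
\[
\Phi_l(B-t_l)-\Phi_{l-1}(B-t_l)=-(-1)^l\kappa_lF_l+\Phi_l(B_l),
\]
and $(-1)^l\kappa_lF_l=\sum_{p>l}(t_p-t_l)K_{p,l}$ by \eqref{w}. Adding $t_l$ times \eqref{tel1}, we obtain
\begin{equation}\label{tel2}
\begin{split}
\Phi_l(B)-\Phi_{l-1}(B)={}&BP_l+\sum_{m<l}t_lK_{l,m}-\sum_{p>l}t_pK_{p,l}\\
&+t_l(\Theta_{l-1}-\Theta_{l-2})+(t_{l+2}-t_{l+1})\Theta_l .
\end{split}
\end{equation}
Sum \eqref{tel1} and \eqref{tel2} over $l\ge0$. The terms containing $K$ or $\Theta$ are absolutely summable in norm, and they cancel. What remains are the two equations of \eqref{goal}.

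Finally, $P_0X_1P_1=Y_{1,1}\ne0$, because $M$ is invertible at stage $1$. For small $z$ the spectra of $B$ on $\Hs_0$ and $\Hs_1$ are disjoint, so $X_1$ does not commute with $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{lud} G.~L\"uders: \"Uber die Zustands\"anderung durch den Messprozess. {\em Ann. Physik} {\bf 8} (1951) 322--328.

\bibitem{bs} P.~Busch, J.~Singh: L\"uders theorem for unsharp quantum measurements. {\em Phys. Lett. A} {\bf 249} (1998) 10--12; arXiv:1304.0054.

\bibitem{agg} A.~Arias, A.~Gheondea, S.~Gudder: Fixed points of quantum operations. {\em J. Math. Phys.} {\bf 43} (2002) 5872--5881.

\bibitem{lw1} W.~Liu, J.~Wu: On fixed points of L\"uders operation. {\em J. Math. Phys.} {\bf 50} (2009) 103531; arXiv:0906.1412.

\bibitem{mag} B.~Magajna: Fixed points of normal completely positive maps on $B(H)$. {\em J. Math. Anal. Appl.} {\bf 389} (2012) 1291--1302; arXiv:1105.1914.

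\bibitem{bjkw} O.~Bratteli, P.~E.~T.~Jorgensen, A.~Kishimoto, R.~F.~Werner: Pure states on $\mathcal O_d$. {\em J. Operator Theory} {\bf 43} (2000) 97--143.

\bibitem{lw2} W.~Liu, J.~Wu: Fixed points of commutative L\"uders operations. {\em J. Phys. A} {\bf 43} (2010) 395206; arXiv:0908.2475.

\bibitem{pru} B.~Prunaru: Fixed points for L\"uders operations and commutators. {\em J. Phys. A} {\bf 44} (2011) 185203.

\bibitem{ped} G.~K.~Pedersen: A note on fixed points of completely positive maps. arXiv:math/0308053 (2003).

\bibitem{lyons} T.~Lyons: A simple criterion for transience of a reversible Markov chain. {\em Ann. Probab.} {\bf 11} (1983) 393--402.

\bibitem{busch} P.~Busch: Unsharp localization and causality in relativistic quantum theory. {\em J. Phys. A} {\bf 32} (1999) 6535--6546.

\bibitem{mor} V.~Moretti: Spatial localization of relativistic quantum systems: the commutativity requirement and the locality principle. Part I: A general analysis. arXiv:2604.03729 (2026).

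\end{thebibliography}

\end{document}
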